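# A short proof of Higaki's theorem on plane exterior flows with large flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higaki constructed steady Navier–Stokes flows outside a rotating disk with strong suction, for small forces with no symmetry. We give a short elementary proof of his theorem in its full range of parameters. A change of unknowns turns the linearized problem into a chain of four scalar first-order equations. Two are integrated from infinity and two from the boundary, where the no-slip condition supplies the initial values.

## 1. Introduction

### The theorem

Let $\Omega=\{x\in\mathbb R^2:|x|>1\}$, $x^\perp=(-x_2,x_1)$, $\operatorname{rot}u=\partial_1u_2-\partial_2u_1$, and
$$V(x)=\frac{\alpha x^\perp-\gamma x}{|x|^2}.$$
We consider the problem
$$
\begin{gathered}
-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\\
u=V\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ as }|x|\to\infty .
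\end{gathered}\tag{NS}
$$
A *solution* always has velocity in $W^{2,2}_{\rm loc}(\overline\Omega)^2$ and pressure in $W^{1,2}_{\rm loc}(\overline\Omega)$.

We use polar coordinates $(r,\theta)$ and Euclidean norms on vectors and matrices. For a function on $\Omega$ or on $(1,\infty)$, put
$$\|h\|_s=\operatorname*{ess\,sup}\,r^s|h|.$$
If $v_{r,n}$ and $v_{\theta,n}$ are the Fourier coefficients in $\theta$ of the polar components of $v$, put
$$P_nv=(v_{r,n}\mathbf e_r+v_{\theta,n}\mathbf e_\theta)e^{in\theta}.$$
For $\rho>2$ define
$$
\|v\|_X=\sum_{n\in\mathbb Z}\big(\|P_nv\|_{\rho-1}+\|\nabla P_nv\|_\rho\big),
\qquad
\|f\|_Y=\Big(\sum_{n\in\mathbb Z}\|P_nf\|_{2\rho-1}^2\Big)^{1/2}.
$$
Let $Y$ consist of the real $f\in L^2(\Omega)^2$ with $\|f\|_Y<\infty$. Let $X$ be the Banach space of real divergence-free $v\in W^{1,\infty}(\Omega)^2$ with $v|_{\partial\Omega}=0$ and $\|v\|_X<\infty$. Summing the Fourier series gives
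$$\|v\|_{\rho-1}+\|\nabla v\|_\rho\le\|v\|_X.\tag{1}$$

**Theorem.** *There is an absolute constant $C_0$ with the following property. Let $\alpha\in\mathbb R$, $\gamma>2$, $2<\rho<3$ and $\rho\le\gamma$, and put*
$$K=\frac{\gamma}{(\rho-2)^2(3-\rho)},\qquad \kappa=C_0K.$$
*Let $0<\delta\le 1/(4\kappa)$, and let $f\in Y$ satisfy $\|f\|_Y\le\delta/(2\kappa)$. Then (NS) has exactly one solution $(u,\nabla p)$ with $u-V\in X$ and $\|u-V\|_X\le\delta$. It satisfies $\nabla u\in L^2(\Omega)$, $|x|u\in L^\infty(\Omega)$, and*
$$u=V+O(|x|^{1-\rho}),\qquad \operatorname{rot}u=O(|x|^{-\rho}).$$

This contains Higaki's theorem [H, Theorem 1.1], including the endpoint $\rho=\gamma<3$. His hypothesis $\sum_n\|P_nf\|_{2\rho-1}\le\varepsilon$ implies $\|f\|_Y\le\varepsilon$. His uniqueness class [H, §4] is the same ball of $X$.

His definition of that class also requires $v\in W^{1,2}_0\cap L^2_\sigma$, which is automatic for $v\in X$. Indeed, (1) and the boundary condition give $v\in W_0^{1,2}$. For $L^2_\sigma$, extend $v$ by zero, and then cut off, dilate and mollify its stream function $-\int_r^\infty v_\theta\,dr=O(r^{2-\rho})$.

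### Earlier proofs

Hillairet and Wittwer [HW] introduced the method of perturbing $V$ one Fourier mode at a time, for $\gamma=0$ and $|\alpha|>\sqrt{48}$. Higaki [H] treated $\gamma>2$ and every $\alpha$. Guo and Hillairet [GH] (without force) and Li and Pan [LP] (with force, and a decay rate slightly above the critical one) allow perturbed boundary values and more pairs $(\alpha,\gamma)$. Higaki and Horiuchi [HH] add a third velocity component and forces in divergence form, starting from the formulas of [H].

These proofs all treat the linearized problem in the same way. They separate the zero mode. For the other modes they eliminate the pressure, solve a second-order equation for the vorticity, and solve another for the stream function. They then choose a free constant in the vorticity to meet the boundary condition, and estimate that constant.

### What is new

The new part is the solution of the linearized problem, which occupies most of [H]. It rests on two observations.

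1. **Keep the pressure.** Velocity, vorticity and pressure satisfy a first-order system that can be made triangular. The force is never differentiated, so it need not be approximated by smooth forces. The pressure need not be recovered afterwards.
2. **Exchange two commuting factors.** After this exchange the no-slip condition is a pair of initial conditions. There is no constant to match and no Biot–Savart law, and the same formulas cover the zero mode.

The proof uses one elementary lemma, Parseval's identity and the contraction principle. It needs neither the Helmholtz decomposition nor regularity theory for the Stokes system.

The reduction to the linear problem and the final contraction follow [H]. Splitting an elliptic operator into forward and backward first-order factors is classical. The unknown $a$ below is the analogue of the combination of normal and tangential velocity in Ukai's formula for the half-space [U].

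The theorem above is slightly stronger than the one stated in [H]. It assumes square summability of the modes, which allows forces with jumps in $\theta$, and its smallness threshold does not depend on $\alpha$. These are by-products: the mode estimates in [H, Proposition 3.2] already contain the gain behind them.

## 2. One first-order equation

Write $D=r\,\partial_r$.

**Lemma.** *Let $c\in\mathbb C$ and $s\in\mathbb R$, and consider $(D+c)w=h$ on $(1,\infty)$.*

*(i) If $\operatorname{Re}c<s$ and $\|h\|_s<\infty$, there is a solution with*
$$\|w\|_s\le\frac{\|h\|_s}{s-\operatorname{Re}c}.$$

*(ii) If $\operatorname{Re}c\ge s$, $\tau\ge0$ and $\|h\|_{s+\tau}<\infty$, the solution with $w(1)=0$ satisfies*
$$\max\{\operatorname{Re}c-s,\ \tau\}\,\|w\|_s\le\|h\|_{s+\tau}.$$

*Proof.* In (i) take $w(r)=-\int_r^\infty(t/r)^c\,h(t)\,dt/t$. Then
$$r^s|w(r)|\le\|h\|_s\int_r^\infty (t/r)^{\operatorname{Re}c-s}\,\frac{dt}t=\frac{\|h\|_s}{s-\operatorname{Re}c}.$$
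In (ii) we have $w(r)=\int_1^r(t/r)^c\,h(t)\,dt/t$, so
$$r^s|w(r)|\le\|h\|_{s+\tau}\int_1^r(t/r)^{\operatorname{Re}c-s}\;t^{-\tau}\,\frac{dt}t.$$
Both $(t/r)^{\operatorname{Re}c-s}$ and $t^{-\tau}$ are at most $1$. Drop either one and integrate the other. ∎

## 3. The linearized problem

From now on $\alpha,\gamma,\rho$ are as in the theorem. The letter $C$ denotes absolute constants, and $C'$ denotes constants depending only on $\alpha,\gamma,\rho$.

**Proposition.** *For each $g\in Y$ there is exactly one solution $(v,\nabla q)$ of*
$$-\Delta v+V^\perp\operatorname{rot}v+\nabla q=g,\qquad v\in X.\tag{L}$$
*It satisfies $\|v\|_X\le C_0K\|g\|_Y$, with $C_0$ absolute.*

*Proof.* **Step 1: the equations for one mode.** Let $\omega=\operatorname{rot}v$. Since $\operatorname{div}v=0$, we have $\Delta v=(\nabla\omega)^\perp$. Thus
$$-r\Delta v=(\partial_\theta\omega)\,\mathbf e_r-(D\omega)\,\mathbf e_\theta,\qquad rV^\perp=-\alpha\,\mathbf e_r-\gamma\,\mathbf e_\theta.$$
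The fields are real, so it suffices to treat the modes $n\ge0$. We fix $n$ and omit it from the Fourier coefficients. The two components of (L), the definition of $\omega$, and the divergence condition read
$$
\begin{aligned}
Dq-(\alpha-in)\omega&=rg_r,\\
(D+\gamma)\omega-inq&=-rg_\theta,\\
(D+1)v_\theta-inv_r&=r\omega,\\
(D+1)v_r+inv_\theta&=0,\qquad\qquad v_r(1)=v_\theta(1)=0.
\end{aligned}\tag{2}
$$

**Step 2: the chain.** Using the principal square root, put
$$\lambda=\frac\gamma2+\sqrt{\frac{\gamma^2}4+n^2+i\alpha n},\qquad k=\frac{\alpha-in}{\lambda}.$$
Then $\lambda(\lambda-\gamma)=in(\alpha-in)$, so $ink=\lambda-\gamma$. Introduce the unknowns
$$y=q+k\omega,\qquad a=\frac{v_\theta+iv_r}{r},\qquad b=\frac{v_r}r.$$
In (2), add $k$ times the second equation to the first, and $i$ times the fourth to the third. The system becomes
$$
\begin{aligned}
(D+\gamma-\lambda)y&=r(g_r-kg_\theta),\\
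(D+\lambda)\omega&=iny-rg_\theta,\\
(D+2-n)a&=\omega,\\
(D+2+n)b&=-ina,\qquad\qquad a(1)=b(1)=0.
\end{aligned}\tag{3}
$$

In this order the second equation leaves a constant free, while the third is overdetermined, because $a$ must both decay and vanish at $r=1$. However, these two equations together say that
$$(D+\lambda)(D+2-n)a=iny-rg_\theta,$$
and the two factors commute. We therefore replace $\omega$ by $z=(D+\lambda)a$ and obtain
$$
\boxed{\;
\begin{aligned}
(D+\gamma-\lambda)\,y&=r(g_r-kg_\theta),\\
(D+2-n)\,z&=iny-rg_\theta,\\
(D+\lambda)\,a&=z, & a(1)&=0,\\
(D+2+n)\,b&=-ina, & b(1)&=0.
\end{aligned}\;}\tag{4}
$$
Every step is reversible. System (4) is equivalent to (2) under the substitution
$$v_r=rb,\qquad v_\theta=r(a-ib),\qquad \omega=z-(\lambda+n-2)a,\qquad q=y-k\omega.\tag{5}$$

**Step 3: four integrations.** Put
$$N=n+1,\qquad \ell=\operatorname{Re}\lambda,\qquad \eta=\rho-2\in(0,1),\qquad \beta=\rho+\eta=2\rho-2.$$
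Let $M=\|P_ng\|_{2\rho-1}$, so that $\|rg_r\|_\beta\le M$ and $\|rg_\theta\|_\beta\le M$.

The square root $\zeta=\lambda-\gamma/2$ satisfies $(\operatorname{Re}\zeta)^2=(\operatorname{Im}\zeta)^2+\gamma^2/4+n^2$. Hence
$$\ell\ge\gamma,\qquad \ell\ge N,\qquad |\lambda|\le2\ell,\qquad n|k|=|\lambda-\gamma|\le2\ell.\tag{6}$$
We solve (4) from top to bottom.

- For $y$, use Lemma (i) with $s=\beta$. Since $\beta+\ell-\gamma\ge1+\ell-\gamma\ge\ell/\gamma$,
$$\|y\|_\beta\le\frac{\gamma(1+|k|)M}{\ell},\qquad\text{so by (6)}\qquad n\|y\|_\beta\le3\gamma M.$$

- For $z$, use Lemma (i) with $s=\beta$. Since $\beta-2+n=2\eta+n\ge\eta N$,
$$\|z\|_\beta\le\frac{4\gamma M}{\eta N}.$$

- For $a$, use Lemma (ii) with $s=\rho$ and $\tau=\eta$. This is allowed because $\ell\ge\gamma\ge\rho$. We have $\max\{\ell-\rho,\eta\}\ge\eta\ell/4$, using the first entry if $\ell\ge4$ and the second otherwise. So
$$\|a\|_\rho\le\frac{16\gamma M}{\eta^2N\ell}.$$

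- If $n=0$, then $b=0$. Otherwise use Lemma (ii) with $s=\rho$ and $\tau=0$. Since $2+n-\rho\ge(1-\eta)n$,
$$\|b\|_\rho\le\frac{\|a\|_\rho}{1-\eta}.$$

Recall that $K=\gamma/(\eta^2(1-\eta))$. The last two equations of (4), together with (6), bound $Da$ and $Db$. Altogether,
$$N\big(\|a\|_\rho+\|b\|_\rho\big)+\|Da\|_\rho+\|Db\|_\rho\le\frac{CKM}{N}.\tag{7}$$
Therefore the velocity mode $v^{(n)}=r\big(b\,\mathbf e_r+(a-ib)\,\mathbf e_\theta\big)e^{in\theta}$ satisfies
$$\|v^{(n)}\|_{\rho-1}+\|\nabla v^{(n)}\|_\rho\le\frac{CK}{|n|+1}\,\|P_ng\|_{2\rho-1}.\tag{8}$$

The same equations control one more derivative. We have $|k|\le C'$ and $|\lambda|\le C'N$, and the bounds above give $\|y\|_\rho+\|z\|_\rho\le C'M/N$. So the first two equations of (4) give $\|Dy\|_\rho+\|Dz\|_\rho\le C'M$. Differentiating the last two, and using (5) and (7), we get
$$\|D^2a\|_\rho+\|D^2b\|_\rho+N\|q\|_\rho+\|Dq\|_\rho\le C'M.\tag{9}$$

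**Step 4: summation.** Let $q^{(n)}=q(r)e^{in\theta}$ be the pressure mode. The mode $n=0$ is real, and we define the negative modes by complex conjugation. Set $v=\sum_n v^{(n)}$ and $q=\sum_n q^{(n)}$. By (8) and the Cauchy–Schwarz inequality, $v\in X$ and $\|v\|_X\le C_0K\|g\|_Y$.

The numbers $\|P_ng\|_{2\rho-1}$ are square summable. By (7), (9) and Parseval's identity, the series for $v$ converges in $W^{2,2}$ and the series for $q$ converges in $W^{1,2}$ on every annulus $1<r<R$. Thus $(v,\nabla q)$ solves (L).

**Step 5: uniqueness.** Consider a solution of (2) with $g=0$, $v_r,v_\theta=O(r^{1-\rho})$ and $\omega=O(r^{-\rho})$. The first two equations of (3) give
$$y=c_1r^{\lambda-\gamma},\qquad \omega=\frac{inc_1}{2\lambda-\gamma}\,r^{\lambda-\gamma}+c_2r^{-\lambda}.$$
Since $\omega\to0$ and $\ell\ge\gamma$, we have $nc_1=0$. Then (4) gives $z=c_3r^{n-2}$. But $z=O(r^{-\rho})$ by (5), and $\rho>2$, so $z=0$. The initial conditions in (4) now give $a=0$ and then $b=0$.

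Applying this to each mode of the difference of two solutions of (L) shows that their velocities agree. Their pressure gradients then agree by the equation. ∎

## 4. Proof of the theorem

Write $u=V+v$ with $v\in X$, and $q=p+|u|^2/2$. Since $|u|^2\in W^{1,\infty}(\Omega)$, we have $q\in W^{1,2}_{\rm loc}(\overline\Omega)$ exactly when $p\in W^{1,2}_{\rm loc}(\overline\Omega)$.

The field $V$ is free of divergence and rotation, hence harmonic. Also $u\cdot\nabla u=u^\perp\operatorname{rot}u+\nabla|u|^2/2$. So (NS) is exactly (L) with $g=f-v^\perp\operatorname{rot}v$.

For $v,w\in X$,
$$P_n(v^\perp\operatorname{rot}w)=\sum_{m\in\mathbb Z}(P_mv)^\perp\operatorname{rot}P_{n-m}w.$$
Since $|\operatorname{rot}w|\le\sqrt2\,|\nabla w|$, it follows that
$$\|v^\perp\operatorname{rot}w\|_Y\le\sum_n\|P_n(v^\perp\operatorname{rot}w)\|_{2\rho-1}\le\sqrt2\,\|v\|_X\|w\|_X.$$

Let $S:Y\to X$ be the solution operator of the Proposition, which has norm at most $\kappa$. The solutions of (NS) with $u-V\in X$ correspond exactly to the fixed points of
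$$T(v)=S(f-v^\perp\operatorname{rot}v).$$
If $\|v\|_X\le\delta$ and $\|w\|_X\le\delta$, then
$$\|T(v)\|_X\le\frac\delta2+\sqrt2\,\kappa\delta^2\le\delta,$$
$$\|T(v)-T(w)\|_X\le2\sqrt2\,\kappa\delta\,\|v-w\|_X\le\frac1{\sqrt2}\|v-w\|_X.$$
So $T$ has exactly one fixed point in this ball.

By (1), $|u-V|\le\delta r^{1-\rho}$ and $|\operatorname{rot}u|=|\operatorname{rot}v|\le\sqrt2\,\delta r^{-\rho}$. Also $|u|\le C'r^{-1}$ and $|\nabla u|\le C'r^{-2}$, so $|x|u\in L^\infty(\Omega)$ and $\nabla u\in L^2(\Omega)$. ∎

## 5. A remark on uniqueness

This remark is not needed for the theorem. After enlarging $C_0$, the solution is unique among all solutions with
$$\|u-V\|_{\rho-1}+\|\nabla(u-V)\|_\rho\le\delta,$$
with no summability assumed on their modes.

Indeed, let $V+v$ and $V+\tilde v$ be two such solutions. Then $w=v-\tilde v$ vanishes on $\partial\Omega$ and satisfies the equation in (L) with
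$$g=-w^\perp\operatorname{rot}v-\tilde v^\perp\operatorname{rot}w.$$
Put $m=\sup_n\|P_ng\|_{2\rho-1}$, which is finite. By Step 5, each $P_nw$ is the mode constructed in Step 3, so it obeys (8). By Parseval's identity, $r^{\rho-1}w$ and $r^\rho\operatorname{rot}w$ have $L^2(d\theta)$ norm at most $CKm$ for almost every $r$. The formula for $g$ then gives
$$m\le CK\delta m\le \frac{C}{4C_0}\,m.$$
For large $C_0$ this forces $m=0$, and hence $w=0$.

For comparison, [GH, Theorem 2] proves uniqueness in a class of this kind by an energy method, for $21/10<\gamma\le3$ and small $|\alpha|$.
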